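\documentclass{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\scrM}{\mathcal{M}}
\newcommand{\scrP}{\mathcal{P}}
\newcommand{\Olog}{\Omega^{\log}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title{Analytic compactifications of $\cc^2$ - singularities at infinity and algebraicity}
\author{Claude}
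\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen Mondal's structure theorem for normal analytic compactifications of $\cc^2$, with any number of curves at infinity. All these curves are non-singular outside a single point, and at that point we determine the local rings of the surface and of the curve at infinity. Every numerical semigroup occurs there. We also compute the Picard group and give an effective criterion for algebraicity. Such a criterion was known only when the curve at infinity is irreducible.
\end{abstract}

\maketitle

\section{Introduction}

By a {\em compactification} we mean a compact normal analytic surface $\bar X$ in which $X=\cc^2$ is the complement of a curve $C=C_1\cup\dots\cup C_k$, the $C_j$ being irreducible. It is {\em primitive} if $k=1$. Most work on singular compactifications concerns the primitive case, see e.g.\ \cite{Fur,KT,Mon2,Saw}. For arbitrary $k$ the basic result is a theorem of Mondal \cite[Theorem 1.1]{Mon1}, which extends \cite{Bre}. It says among other things that $\bar X$ has at most $2k$ singular points (at most $k+1$ if no $C_j$ is contractible), that at most one of them is not sandwiched, and that each $C_j$ has at most one singular point.

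That theorem does not say when $C_j$ is singular, what its singularity is, or what the non-sandwiched point looks like. These questions were answered in \cite{Mon2} for primitive {\em algebraic} compactifications, and posed as \cite[Problem 1.1]{Mon2} for the other primitive ones. We treat all compactifications, using the polynomial $2$-forms with at most simple poles at infinity:
\begin{itemize}
\item Their residues determine the singularities of $C$ (Section \ref{sec-sing}).
\item Their periods determine the Picard group, which lets us decide whether $\bar X$ is algebraic (Section \ref{sec-alg}).
\end{itemize}

Let $\delta_j$ be the order of pole along $C_j$. We choose coordinates $(x,y)$ on $X$ such that $\delta_j\ne\deg$ and $\delta_j(x)\ge\delta_j(y)$ for all $j$. Then (see Section \ref{sec-val})
\begin{equation}\label{puiseux}
\delta_j(f)=p_j\deg_x f(x,\psi_j),\qquad \psi_j=\phi_j(x)+\xi x^{r_j}.
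\end{equation}
Here $\xi$ is an indeterminate, $r_j<1$ is rational, $\phi_j$ is a finite sum of terms with rational exponents in $(r_j,1]$, and $p_j$ is the least common denominator of the exponents of $\psi_j$. Let $n_j$ be the least common denominator of the exponents of $\phi_j$, and put $e_j=p_j/n_j$. Let $J$ be the set of $j$ such that $\deg_x(\psi_j-\phi)>r_i$ for every $i\ne j$ and every conjugate $\phi$ of $\phi_i$. Define
\begin{align*}
\Olog&=\{f\in\cc[x,y]:\ \deg_xf(x,\psi_j)\le -1-r_j\ \text{for}\ 1\le j\le k\},\\
\Omega&=\{f\in\cc[x,y]:\ \deg_xf(x,\psi_j)< -1-r_j\ \text{for}\ 1\le j\le k\}.
\end{align*}
The degrees of these polynomials have an explicit bound (Remark \ref{finite}), so both spaces are found by linear algebra. For $f\in\Olog$ let $f^{[j]}\in\cc[\xi]$ be the coefficient of $x^{-1-r_j}$ in $f(x,\psi_j)$.

\begin{thm}\label{main}
Let $\bar X$ be a compactification with $k$ irreducible curves at infinity, exactly $m$ of which are not contractible. There is a point $P\in C$, which lies on $C_j$ iff $j\in J$, such that the following hold.
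\begin{enumerate}
\item\label{m-count} $|\sing(\bar X)|\le 2k+1-|J|\le 2k+1-\max\{m,1\}$. The last bound is attained for all $1\le m\le k$.
\item\label{m-off} Every $C_j$ is non-singular outside $P$. At every point other than $P$, the germ of $C$ is isomorphic to a union of coordinate axes, and $\bar X$ is non-singular or sandwiched.
\item\label{m-surface} The geometric genus of $(\bar X,P)$ is $\dim\Omega$. The ring $\sheaf_{\bar X,P}$ is given by the linear conditions of Proposition \ref{local-ring}.
\item\label{m-curve} For $j\in J$, $w_j=\xi^{-e_j}$ is a local parameter at the unique point over $P$ of the normalization of $C_j$. The ring $\sheaf_{C,P}$ consists of the tuples $(h_j)\in\prod_{j\in J}\cc\{w_j\}$ with equal constant terms such that
\begin{equation}\label{residue}
\sum_{j\in J}n_j\Res_{\xi=\infty}\big(h_jf^{[j]}\,d\xi\big)=0\quad\text{for all}\ f\in\Olog.
\end{equation}
The delta invariant of $(C,P)$ is $\dim(\Olog/\Omega)+|J|-1$.
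\end{enumerate}
\end{thm}

\begin{rem}
The main new content is in assertions \eqref{m-surface} and \eqref{m-curve}, whose case $k=1$ answers the two parts of \cite[Problem 1.1]{Mon2}. Assertion \eqref{m-count} interpolates between the two bounds of \cite{Mon1}, and its proof refines the count made there. The statement on sandwiched points is from \cite{Mon1}, and the formula for the geometric genus is a standard use of duality. Condition \eqref{residue} is an explicit form of Rosenlicht's duality \cite{Ros}.
\end{rem}

On a primitive algebraic compactification $C$ is a monomial curve \cite{Mon2}. We prove the converse, which classifies the curves at infinity on these surfaces.

\begin{thm}\label{semigroup}
For every numerical semigroup $S$ there is a projective primitive compactification whose curve at infinity is the completion of $\operatorname{Spec}\cc[S]$ by one non-singular point.
\end{thm}

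Which non-monomial singularities occur on other compactifications is a question we do not settle.

We turn to existence. Let $g_j\in\cc[x,x^{-1},y]$ be the monic minimal polynomial in $y$ of $\phi_j+cx^{r_j}$ for generic $c\in\cc$, and let $\scrM$ be the matrix $(\delta_i(g_j))$. By \cite[Theorem 1.4 and Remark 1.6]{Mon1}, an analytic compactification with prescribed $\delta_1,\dots,\delta_k$ exists iff $\det(-\scrM)<0$.

\begin{question}\label{question}
When is this compactification algebraic, i.e.\ the analytification of a complete variety?
\end{question}

This is \cite[Question 1.2]{Mon3}; see also \cite[Section 2]{MonS}. The main result of \cite{Mon3} answers it for $k=1$. For $k\ge2$ one has Artin's sufficient condition that all singularities be rational \cite{Art}, and general criteria such as those of \cite{Sch}, which are not effective. We give an effective answer for all $k$. For $f\in\Omega$ define the {\em periods}
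\[
\ell_j(f)=p_j\cdot\Big(\text{coefficient of $x^{-1}$ in}\ \int_0^{\phi_j(x)}f(x,y)\,dy\Big),
\]
and let $\Lambda=\{a\in\zz^k:\ \sum_ja_j\ell_j(f)=0\ \text{for all}\ f\in\Omega\}$.

\begin{thm}\label{picard}
Taking degrees on $C_1,\dots,C_k$ gives an isomorphism $\Pic(\bar X)\cong\Lambda$.
\end{thm}

Write $\delta_a=\sum_ja_j\delta_j$ and
\[
\scrP_0=\{a\in\Lambda:\ a_1,\dots,a_k>0,\ a^T\scrM a>0\}.
\]
A {\em test polynomial} for $a\in\scrP_0$ is a polynomial $f\neq0$ such that, for some integer $N\geq1$, we have $\delta_j(f)\le N(\scrM a)_j-p_j$ for all $j$. One always exists, with explicit bounds on $N$ and $\deg f$ (Lemma \ref{test}). Define $\scrP_1,\scrP_2,\dots$ as follows. If $\scrP_{i-1}$ is empty, so is $\scrP_i$. Otherwise choose {\em any} element of $\scrP_{i-1}$ and {\em any} test polynomial $f_i$ for it, and set
\[
\scrP_i=\{a\in\scrP_{i-1}:\ \delta_a(g)>0\ \text{for each irreducible factor $g$ of $f_i$}\}.
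\]

\begin{thm}\label{algebraic}
Let $\rho\le k$ be the rank of $\Lambda$. Whatever choices are made, the following are equivalent:
\begin{enumerate}
\item $\bar X$ is algebraic.
\item $\bar X$ is projective.
\item $\scrP_\rho\ne\emptyset$.
\end{enumerate}
If $\scrM$ has no negative entry (e.g.\ if $k=1$), these hold iff $\Lambda$ contains a vector with positive entries.
\end{thm}

\begin{rem}
Suppose the coefficients of the $\phi_j$ lie in an explicitly given finitely generated field. Then Theorem \ref{algebraic} is a finite procedure with at most $k$ rounds. It needs only linear algebra, factorization of polynomials, and the solvability of systems of strict inequalities of which all but one are linear. In general $\scrP_\rho$ cannot be replaced by $\scrP_0$, and the algebraic members of a family need not form a constructible set (Example \ref{family}).
\end{rem}

Relations between periods of this kind go back to the Reiss relation. The closest result to Theorem \ref{picard} that we know is Weimann's \cite[Theorem 1]{Wei}, on extending divisors from the thickened boundary of a non-singular compactification. The count of rounds in Theorem \ref{algebraic} borrows an idea from Clarkson's algorithm for linear programming \cite{Cla}.

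\subsection{Organization}
Section \ref{sec-back} collects known results. In Section \ref{sec-tubes} we describe the neighborhoods of $P$ in the coordinates $(x,y)$. Theorem \ref{main} is proved in Section \ref{sec-sing}, Theorem \ref{semigroup} in Section \ref{sec-semi}, and Theorems \ref{picard} and \ref{algebraic} in Section \ref{sec-alg}.

\subsection{Conventions}
Local rings are analytic, and $C$ has its reduced structure. After the substitution $x=\tau^{-p}$, a fractional power $x^q$ means $\tau^{-pq}$. The conjugates of a series are obtained by multiplying $\tau$ by $p$-th roots of unity.

\section{Background}\label{sec-back}

\subsection{Compactifications and their valuations}\label{sec-val}
By work of Kodaira and Morrow \cite{Mor} (see \cite[Section 2.4]{Mon1}), there is a bimeromorphic map $\bar X\dashrightarrow\pp^2$ which identifies $X$ with the complement of a line $L_\infty$. The coordinate systems $(x,y+x^n)$, $n\geq1$, have distinct degree functions, so we may assume that no $\delta_j$ is the degree. After a generic linear change $\delta_j(x)\ge\delta_j(y)$ for all $j$. This means that no $C_j$ maps to the point $Q_y\in L_\infty$ at which the vertical lines meet. Formula \eqref{puiseux} is then the description of $\delta_j$ by its {\em generic descending Puiseux series} \cite[Section 2.2]{Mon1}, \cite[Section 2.1]{Mon2}.

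Blowing up the images of the $C_j$ until they become curves gives $\sigma:\tilde X\to\pp^2$ and a resolution of singularities $\pi:\tilde X\to\bar X$ \cite[Section 2.4]{Mon1}. The point $Q_y$ is not blown up. The curve $B=\tilde X\setminus X$ is a tree of copies of $\pp^1$ with normal crossings, and its components generate $\Pic(\tilde X)$. We use the following notation.
\begin{itemize}
\item $E_0$ and $\tilde C_j$ are the strict transforms of $L_\infty$ and $C_j$, and $L=\sigma^*L_\infty$.
\item $Z$ is the union of the components of $B$ other than the $\tilde C_j$. It is the exceptional curve of $\pi$, and it contains $E_0$. We define $P=\pi(E_0)$.
\item $B_j$ is the connected component of $\overline{B\setminus\tilde C_j}$ which contains $E_0$.
\item $V(f)$ is the closure in $\tilde X$ of the divisor of a polynomial $f$ on $X$.
\end{itemize}

\subsection{Theory of surfaces}\label{sec-surf}
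We use the following standard facts.
\begin{enumerate}
\item[(S1)] A compact curve on a non-singular surface can be contracted iff its intersection matrix is negative definite \cite{Gra}. A divisor supported on such a curve is effective if it meets each component of the curve non-positively.
\item[(S2)] Let $Y$ be a compact normal surface and $\omega_Y$ the sheaf of $2$-forms holomorphic on its non-singular locus. Then $H^2(Y,\omega_Y)\cong\cc$, and for coherent $\mathcal F$ the natural pairing makes $H^2(Y,\mathcal F)$ dual to $\operatorname{Hom}(\mathcal F,\omega_Y)$ \cite{RR}.
\item[(S3)] The singularities of a normal surface with a proper bimeromorphic morphism to a non-singular surface are called {\em sandwiched}. They are rational, and at a rational singularity every Weil divisor has a Cartier multiple \cite{Lip}.
\item[(S4)] A line bundle on $\bar X$ is ample iff it has positive self-intersection and positive degree on every curve. This is the Nakai--Moishezon criterion for algebraic spaces \cite[Theorem 3.11]{Kol}.
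\item[(S5)] The ample cone of $\tilde X$ is the interior of the dual of its closed cone of curves \cite{Kle}. Every real class in the latter cone has a Zariski decomposition $\beta+\sum t_i\Gamma_i$, where $\beta$ is nef, $t_i>0$, and the $\Gamma_i$ are finitely many irreducible curves with negative definite intersection matrix \cite[Section 7-3]{KMM}.
\end{enumerate}
Since $\tilde X$ is rational, the Leray spectral sequence gives
\begin{equation}\label{leray}
H^1(\bar X,\sheaf)=0,\qquad H^2(\bar X,\sheaf)\cong H^0(\bar X,R^1\pi_*\sheaf_{\tilde X}).
\end{equation}

\section{Tubes at infinity}\label{sec-tubes}

Define a rational map $\theta_j:\cc^2\dashrightarrow\tilde X$ by
\[
\theta_j(\tau,\xi)=\big(\tau^{-p_j},\ \phi_j(\tau^{-p_j})+\xi\tau^{-p_jr_j}\big).
\]
For generic $c$, the arcs $\theta_j(\cdot,c)$ are generic curvettes at infinity in the sense of \cite{Mon1}. We call $T_j(R)=\theta_j(\{0<|\tau|\le1,\ |\xi|\le R\})\subset X$ a {\em tube}. The next two lemmas are versions of \cite[Proposition 3.5]{Mon1}. In their proofs we drop the index $j$ from $\theta,\phi,\psi,p,n,e,r$.

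\begin{lemma}\label{chart}
For generic $c$, the map $\theta_j$ is locally biholomorphic at $(0,c)$ and maps $\{\tau=0\}$ to $\tilde C_j$. It identifies the function field of $\tilde C_j$ with $\cc(\xi^{e_j})$.
\end{lemma}

\begin{proof}
By \eqref{puiseux}, $\ord_\tau\theta^*f=-\delta_j(f)$ for all rational $f$. So $\{\tau=0\}$ maps dominantly to $\tilde C_j$, and a local equation of $\tilde C_j$ pulls back to a function of order one. This gives the first statement.

If $\zeta^e=1$, then $\theta(\zeta\tau,\zeta^{pr}\xi)=\theta(\tau,\xi)$. Moreover $\gcd(pr,e)=1$ by minimality of $p$. Hence $(0,c)$ and $(0,c')$ have the same image if $c^e=c'^e$. Conversely, suppose they map to the same generic point of $\tilde C_j$. Then there are sequences $(\tau,\xi)\to(0,c)$ and $(\zeta\tau,\xi')\to(0,c')$ with equal images in $X$, where $\zeta$ is a fixed $p$-th root of unity. Along them $\phi(\tau^{-p})-\phi((\zeta\tau)^{-p})=O(|\tau|^{-pr})$. All exponents of $\phi$ exceed $r$, so this difference vanishes identically. Therefore $\zeta^e=1$ and $c'=\zeta^{pr}c$.
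\end{proof}

Let $\infty_j\in\tilde C_j$ be the point $\xi=\infty$. A direct computation gives
\begin{equation}\label{form}
\theta_j^*(f\,dx\wedge dy)=-p_j\,x^{1+r_j}f(x,\psi_j)\,\frac{d\tau}{\tau}\wedge d\xi .
\end{equation}
Thus $f\mapsto f\,dx\wedge dy$ identifies $\Omega$ with $H^0(\bar X,\omega_{\bar X})$, and $\Olog$ with the space of $2$-forms having at most simple poles along $C$ and no other poles. The residue along $C_j$ pulls back to $-p_jf^{[j]}d\xi$.

\begin{lemma}\label{tube}
$B_j\cap\tilde C_j=\{\infty_j\}$. If a sequence in $X$ converges to $q\in B$, then $q\notin B_j$ iff there is an $R$ such that the sequence eventually lies in $T_j(R)$.
\end{lemma}

\begin{proof}
Let $G\in\cc[x,x^{-1},y]$ be the product of $y-\phi'$ over the $n$ conjugates $\phi'$ of $\phi$. It has total degree $n$. The leading term of $G(x,\psi)$ is a non-zero constant times $\xi x^\lambda$, where $\lambda=r+\sum_{\phi'\ne\phi}\deg_x(\phi-\phi')<n$. So $z=G^p/x^{p\lambda}$ has a pole along $E_0$, and restricts to a non-zero constant times $\xi^p$ on $\tilde C_j$.

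By (S1) we can contract all components of $B$ except $E_0$ and $\tilde C_j$. On the resulting normal surface these two curves meet in one point, and the preimage of $E_0$ in $\tilde X$ is $B_j$. Near the curve at infinity, and away from $Q_y$, the only pole of $z$ is $E_0$ and its only zero is the irreducible germ $y=\phi(x)$. Hence the common point of the two curves is $\infty_j$. The germ must pass through the point $\xi=0$ of $\tilde C_j$, so it misses $E_0$. Consequently, for $q\ne Q_y$, the function $z$ is bounded along the tail of the sequence iff $q\notin B_j$.

If $q\ne Q_y$, then $|x|\to\infty$. Let $t|x|^r$ be the distance from $y$ to the nearest root of $G(x,\cdot)$, say $\phi(x)$. Every other root satisfies
\[
\tfrac12|\phi-\phi'|\le|y-\phi'|\le|\phi-\phi'|+t|x|^r .
\]
So $z$ is bounded iff $t$ is, as required. Finally, if $q=Q_y\in B_j$, then $|y|/\max\{1,|x|\}\to\infty$ and the sequence leaves every tube.
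\end{proof}

\begin{cor}\label{nbhd}
$P\in C_j$ iff $j\in J$, and then $P=\pi(\infty_j)$. The sets
\[
U(R)=\{\max\{|x|,|y|\}>R\}\setminus\bigcup_{j\in J}T_j(R)
\]
form a basis for the intersections with $X$ of the neighborhoods of $P$.
\end{cor}

\begin{proof}
The fiber $\pi^{-1}(P)$ is the connected component of $Z$ containing $E_0$. So $P\notin C_j$ iff some other $\tilde C_i$ separates $\tilde C_j$ from $E_0$, i.e.\ iff $\tilde C_j\not\subset B_i$ for some $i\ne j$. By Lemma \ref{tube} this happens iff a generic arc $\theta_j(\cdot,c)$ eventually stays in some $T_i(R)$ with $i\neq j$. That is the condition $j\notin J$. It follows that $\pi^{-1}(P)=\bigcap_{j\in J}B_j$, and that this set contains $\infty_j$ for $j\in J$. Now apply Lemma \ref{tube} to convergent subsequences: a sequence in $X$ tends to $P$ iff for every $R$ it eventually lies in $U(R)$.
\end{proof}

The first part of the next lemma is essentially \cite[Theorem 1.5(3)]{Mon1}. For $a\in\rr^k$ put
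\[
D_a=-\sum_ja_j\sum_{E\subset B}\ord_E(g_j)\,E,
\]
where $E$ runs over the components of $B$. The coefficient of $\tilde C_j$ in $D_a$ is $(\scrM a)_j$. Let $b=\scrM^{-1}(p_1,\dots,p_k)^T$.

\begin{lemma}\label{divisors}
\mbox{}
\begin{enumerate}
\item\label{d1} $(D_a,\tilde C_j)=a_j$, and $D_a$ is orthogonal to all components of $Z$. Moreover $(D_a,D_a)=a^T\scrM a$, $(D_a,L)=\sum a_jp_j$ and $(D_a,V(f))=\delta_a(f)$.
\item\label{d2} Let $f\ne0$ be a polynomial with $\delta_j(f)\le(\scrM a)_j$ for all $j$. Then $\delta_a(g)\ge0$ for every irreducible polynomial $g$ which does not divide $f$.
\item\label{d3} All $b_j$ are non-negative, and $\deg f\le\delta_b(f)$ for every polynomial $f\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the part of $\Div(g_j)$ not supported on $B$. Away from $Q_y$, it meets $B$ only along the arc $\theta_j(\cdot,c)$, which is transversal to $\tilde C_j$. Its local intersection number with $E_0$ at $Q_y$ is zero, because the restriction of $g_j/y^{p_j}$ to $E_0$ takes the value $1$ there. This gives the first sentence of \eqref{d1}. The second follows, since the coefficients of $\tilde C_j$ in $L$ and in $V(f)-\Div(f)$ are $p_j$ and $\delta_j(f)$.

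For \eqref{d2} write $D_a+\Div(f)=V(f)+E$, with $E$ supported on $B$. The coefficients of the $\tilde C_j$ in $E$ are non-negative, and $V(f)+E$ is orthogonal to the components of $Z$. So $E$ is effective by (S1), and $\delta_a(g)=(V(f)+E,V(g))\ge0$.

Finally, $D_b-L$ is supported on $Z$, and is effective by (S1). Intersecting it with $\tilde C_j$ and with $V(f)$ gives \eqref{d3}.
\end{proof}

\begin{rem}\label{finite}
By assertion \eqref{d3}, every $f\in\Olog$ has degree at most $-\sum_jb_jp_j(1+r_j)$.
\end{rem}

\section{Singularities and curves at infinity}\label{sec-sing}

For $j\in J$ and $H=\sum_{l\ge1}H_l(\tau)w^l\in w\,\cc\{\tau,w\}$ define
\[
\Tr_jH(x,y)=\sum_{\tau^{-p_j}=x}H\Big(\tau,\frac{\tau^{-p_jr_j}}{y-\phi_j(\tau^{-p_j})}\Big).
\]
Its expansion at $y=\infty$ is $\sum_{s\ge0}\mu_{j,s}(H)\,y^{-s-1}$, where
\[
\mu_{j,s}(H)=\sum_{\tau^{-p_j}=x}\ \sum_{l=1}^{s+1}\binom{s}{l-1}H_l(\tau)\,\tau^{-lp_jr_j}\,\phi_j(\tau^{-p_j})^{s+1-l}
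\]
is a convergent Laurent series in $1/x$.

\begin{prop}\label{local-ring}
The maximal ideal of $\sheaf_{\bar X,P}$ consists of the analytic continuations of the sums $\sum_{j\in J}\Tr_jH^j$, with $H^j\in w\,\cc\{\tau,w\}$, for which $\sum_{j\in J}\mu_{j,s}(H^j)$ is a polynomial in $x$ for every $s\ge0$.
\end{prop}

\begin{proof}
By normality and Corollary \ref{nbhd}, a germ at $P$ is the same as a bounded holomorphic function on $U(R)$ for large $R$.

Let $h$ be such a function with $h(P)=0$. For large $|x|$, consider the discs $|y-\phi(x)|\le2R|x|^{r_j}$, where $j\in J$ and $\phi$ is a conjugate of $\phi_j$. By the definition of $J$ they are pairwise disjoint. So $h\circ\theta_j$ is bounded and holomorphic for $0<|\tau|\ll1$ and $R<|\xi|<2R$, and it extends across $\tau=0$. Write the part of its Laurent series with negative powers of $\xi$ as $e_jH^j(\tau,1/\xi)$.

For fixed large $x$, the function $h(x,\cdot)$ is holomorphic outside the discs. It tends to $h(P)=0$ as $y\to\infty$, since $Q_y\in E_0$. By Cauchy's formula it is the sum of its principal parts at the discs. Each disc of index $j$ arises from $e_j$ values of $\tau$, so $h=\sum_j\Tr_jH^j$. Further, $U(R)$ contains $\{|y|>A\max\{1,|x|\}\}$ for large $A$. So the coefficient of $y^{-s-1}$ in $h$ is an entire function of $x$ which is $O(|x|^{s+1})$, hence a polynomial.

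Conversely, let $h=\sum_j\Tr_jH^j=\sum_sh_s(x)y^{-s-1}$, where all $h_s$ are polynomials. For large $R$, $h$ is bounded and holomorphic on $U(R)\cap\{|x|>R\}$. Cauchy's estimates give $A>R$ such that $|h_s|\le A^{s+2}$ on $|x|=2R$ for all $s$. By the maximum principle the same holds on $|x|\le2R$. So the series extends $h$ boundedly to $\{|x|<2R,\ |y|>2A\}$, and therefore to $U(2A)$. Letting $y\to\infty$ shows that $h(P)=0$.
\end{proof}

Let $\sheaf_C^+\supset\sheaf_C$ be the sheaf of continuous functions on $C$ which are holomorphic on the normalization. The two sheaves agree at $Q$ iff $(C,Q)$ is isomorphic to a union of coordinate axes.

\begin{lemma}\label{genus}
$\sum_{Q\in C}\dim(\sheaf^+_{C,Q}/\sheaf_{C,Q})=\dim(\Olog/\Omega)$.
\end{lemma}

\begin{proof}
$C$ is obtained from the tree $B$ by collapsing subtrees. So $(C,\sheaf_C^+)$ is a connected union of copies of $\pp^1$, without cycles, which meet like coordinate axes. Hence $H^0(\sheaf_C^+)=\cc$ and $H^1(\sheaf_C^+)=0$, and the left hand side is $\dim H^1(\sheaf_C)$. Let $\mathcal I$ be the ideal sheaf of $C$. By \eqref{leray} the sequence
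\[
0\to H^1(\sheaf_C)\to H^2(\mathcal I)\to H^2(\sheaf_{\bar X})\to0
\]
is exact. By (S2) and \eqref{form}, its last two terms are dual to $\Olog$ and $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The position of $P$ is given by Corollary \ref{nbhd}.

\smallskip\noindent{\bf Proof of assertion \eqref{m-count}.}
There are at most $k+1-|J|$ points of the form $\pi(\infty_j)$. Let $Q$ be any other singular point, and $T=\pi^{-1}(Q)$. The path in $B$ from $T$ to $E_0$ leaves $T$ through some $\tilde C_j$. No other $\tilde C_i$ meets $T$, since it would do so at $\infty_i$. So $T$ is a connected component of $\overline{B\setminus\tilde C_j}$ different from $B_j$.

When $\tilde C_j$ is created by a blow-up, it meets the earlier components of $B$ in at most two points, one of which is $\infty_j$. A connected component attached at any further point of $\tilde C_j$ consists of all curves lying over that point, so it contracts to a non-singular point. Thus each $j$ accounts for at most one $Q$, which proves the first inequality. If $j\notin J$, then $\pi^{-1}(C_j)$ is exceptional for $\sigma$, so $C_j$ is contractible. Hence $|J|\ge\max\{m,1\}$.

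For sharpness, start from a compactification with $m+1$ singular points and $m$ curves at infinity, all of positive self-intersection. For $m=1$ take $\pp^2(1,2,3)$. For $m\ge2$ take the surface of \cite[Example 6.1]{Mon1} with $m$ curves and $(p,q)=(2,2m-3)$. At $k-m$ generic points at infinity make a weighted blow-up, with weight $2$ for the equation of the curve at infinity and a large odd weight $d$ for the other coordinate. Each blow-up adds one contractible curve and two singular points, and lowers one self-intersection number by $2/d$. So the original $m$ curves remain non-contractible, and there are $2k+1-m$ singular points.

\smallskip\noindent{\bf Proof of assertion \eqref{m-off}.}
Contract all components of $Z$ except $E_0$, and call the result $X'$. Then $\bar X\setminus\{P\}\cong X'\setminus E_0$. Since $X'$ dominates $\pp^2$, its singularities are sandwiched. The proof of Lemma \ref{genus} applies to $X'$, with $\Olog$ replaced by the space of $2$-forms having at most simple poles along $X'\setminus X$. This space is zero, since a non-zero polynomial $2$-form has a pole of order at least $3$ along $E_0$. So every germ of $X'\setminus X$ is a union of coordinate axes. As the $C_j$ are unibranch, they are non-singular outside $P$.

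\smallskip\noindent{\bf Proof of assertion \eqref{m-surface}.}
By (S3), $R^1\pi_*\sheaf_{\tilde X}$ is supported at $P$. Its length is $\dim\Omega$ by \eqref{leray} and (S2). The rest is Proposition \ref{local-ring}.

\smallskip\noindent{\bf Proof of assertion \eqref{m-curve}.}
The statement about $w_j$ follows from Lemma \ref{chart} and Corollary \ref{nbhd}. Let $f\in\Olog$ and $\eta=f\,dx\wedge dy$. Let $Q\in C$ and $h\in\sheaf_{\bar X,Q}$. Apply Stokes' theorem to the closed form $h\eta$ on the link of $Q$, with thin tubular neighborhoods of the knots cut out by $C$ removed. This gives
\begin{equation}\label{stokes}
\sum_{\gamma}\Res_{\gamma}\big(h\Res_C\eta\big)=0,
\end{equation}
where $\gamma$ runs over the branches of $(C,Q)$. The map from the $\xi$-line to $\tilde C_j$ has degree $e_j$ and is totally ramified at $\infty_j$. So by \eqref{form} the branch at $\infty_j$ contributes $-n_j\Res_{\xi=\infty}(hf^{[j]}d\xi)$. Taking $Q=P$ shows that all elements of $\sheaf_{C,P}$ satisfy \eqref{residue}.

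The form $f^{[j]}d\xi$ is pulled back from $\tilde C_j$, so it equals $u(\xi^{e_j})\,d(\xi^{e_j})$ for a polynomial $u$. If it is non-zero, then its product with $w_j^{1+\deg u}$ has a non-zero residue at infinity. For $j\notin J$, assertion \eqref{m-off} shows that this power of $w_j$, extended by zero to the other branches, lies in the local ring of $C$ at $\pi(\infty_j)$. This contradicts \eqref{stokes}, so $f^{[j]}=0$ for $j\notin J$.

Consequently, if $f\in\Olog\setminus\Omega$, then $f^{[j]}\ne0$ for some $j\in J$, and the left hand side of \eqref{residue} is a non-zero functional on $\sheaf^+_{C,P}$. So \eqref{residue} defines a subspace of $\sheaf^+_{C,P}$ of codimension $\dim(\Olog/\Omega)$. By Lemma \ref{genus} and assertion \eqref{m-off}, $\sheaf_{C,P}$ has the same codimension, so the two are equal. Finally, $\sheaf^+_{C,P}$ has codimension $|J|-1$ in $\prod_{j\in J}\cc\{w_j\}$.
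\end{proof}

\begin{cor}\label{gaps}
Let $k=1$. The gaps of the semigroup of $(C,P)$ are the numbers $(1+\deg_\xi f^{[1]})/e_1$ for $f\in\Olog\setminus\Omega$. In particular $C$ is singular iff $\deg_xf(x,\psi_1)=-1-r_1$ for some polynomial $f$.
\end{cor}

\begin{proof}
A series of order $(1+\deg_\xi f^{[1]})/e_1$ in $w_1$ violates \eqref{residue}, so these numbers are gaps. There are $\dim(\Olog/\Omega)$ of them, which is the total number of gaps.
\end{proof}

\begin{example}
Let $k=1$ and $\psi_1=x^{2/7}+tx^{-9/7}+\xi x^{-10/7}$, so that $\scrM=(2)$. Substituting $\psi_1$ in $y^7-x^2$ gives $7tx^{3/7}+7\xi x^{2/7}+\cdots$. So $C$ is singular for $t\ne0$. For $t=0$ the curve $y^7=x^2$ misses $P$. Then $y/(y^7-x^2)$ is holomorphic at $P$ and restricts to $w_1/7$, so $C$ is non-singular. The weighted dual graph of $B$ is the same for all $t$, and thus does not determine whether $C$ is singular.
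\end{example}

\section{Semigroups of primitive compactifications}\label{sec-semi}

We use the following construction from \cite[Section 3]{Mon2}, also stated in \cite[Theorem 5.4 and Corollary 5.5]{MonS}. Angle brackets denote the semigroup generated. We allow rational $\omega_l$, since they can be rescaled to coprime integers.

\begin{thm}[Mondal]\label{key}
Let $\omega_0,\dots,\omega_{n+1}$ be positive rationals. For $l\geq1$ let $\alpha_l$ be the index of $\sum_{i<l}\zz\omega_i$ in $\sum_{i\le l}\zz\omega_i$. Assume that $\omega_{l+1}<\alpha_l\omega_l$ and $\alpha_l\omega_l\in\langle\omega_0,\dots,\omega_{l-1}\rangle$ for $1\le l\le n$. Then there is a projective primitive compactification whose curve at infinity is the completion of $\operatorname{Spec}\cc[S']$ by one non-singular point, where
\[
S'=\{s\in\zz_{\ge0}:\ s\,\alpha_{n+1}\omega_{n+1}\in\langle\omega_0,\dots,\omega_n\rangle\}.
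\]
\end{thm}

We also use Chv\'atal's theorem \cite{Chv}. It says that if a rational polytope has no integer point, then $0\le-1$ can be derived from its defining inequalities by finitely many steps of two kinds: taking non-negative rational combinations, and passing from $\sum u_ix_i\le v$ to $\sum u_ix_i\le\lfloor v\rfloor$ when all $u_i$ are integers.

Following Blair and Jeroslow \cite{BJ}, call a function on $\zz$ a {\em Chv\'atal function} if it is built from the linear functions $s\mapsto cs$, $c\in\qq$, by non-negative rational combinations and rounding down. Such functions are superadditive and vanish at $0$. The passage from derivations to functions in Step 1 below is standard in that theory.

\begin{proof}[Proof of Theorem \ref{semigroup}]
Let $s_1,\dots,s_d>0$ generate $S$. Let $I=\{0,1,\dots,N\}$ contain these generators and all gaps of $S$.

\smallskip\noindent{\bf Step 1.}
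Let $g$ be a gap. The polytope $\{x_i\ge0,\ \sum s_ix_i=g\}$ has no integer point. For every inequality $\sum u_ix_i\le v$ derived from it, there is a Chv\'atal function $\chi$ with $\chi(s_i)\ge u_i$ for all $i$ and $\chi(g)\le v$. Indeed, $0$ and $\pm s$ serve for the defining inequalities, and the property is preserved by both kinds of step. So there is a Chv\'atal function $\chi_g$ which is negative at $g$ and non-negative at the $s_i$, hence on all of $S$. For small rational $\epsilon>0$, the function $\chi=\sum_g\lfloor\epsilon\chi_g\rfloor$ vanishes on $I\cap S$ and is negative on $I\setminus S$.

\smallskip\noindent{\bf Step 2.}
List the roundings in $\chi$ in the order in which they are computed. We obtain rationals $v_{il}$, $0\le l<i\le n+1$, non-negative for $i\le n$, such that the recursion
\[
c_{n+1}(s)=s,\qquad c_l(s)=\Big\lfloor\sum_{i>l}v_{il}c_i(s)\Big\rfloor\quad(l=n,\dots,0)
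\]
ends with $c_0=\chi$. Adding a large integer multiple of $s$ to each of $c_1,\dots,c_n$ changes only the $v_{n+1,l}$. So we may assume $c_l\ge0$ on $I$ for $l\ge1$. Then a sufficiently small increase of the $v_{il}$ changes none of the values $c_l(s)$, $s\in I$.

\smallskip\noindent{\bf Step 3.}
For $l=0,\dots,n$ in turn do the following. Put $\lambda_0=1$, or $\lambda_l=\sum_{i<l}v_{li}\lambda_i$ if $l\ge1$. Choose a large prime $\alpha_l$ and put $\omega_l=\lambda_l/\alpha_l$. Replace each $v_{il}$, $i>l$, by the least strictly larger multiple of $1/\alpha_l$.

For $l\ge1$, $\lambda_l$ is then a positive element of $\langle\omega_0,\dots,\omega_{l-1}\rangle$. Since $\alpha_l$ is a large prime, it is the index defined in Theorem \ref{key}, and $\omega_l<\lambda_{l-1}$. Put $\lambda_{n+1}=\sum_{i\le n}v_{n+1,i}\lambda_i$. Expanding $\sum_{i\ge1}c_i(s)\lambda_i$ gives $s\lambda_{n+1}=\sum_{l=0}^n\beta_l\omega_l$, where
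\[
\beta_0=\alpha_0\sum_{i>0}v_{i0}c_i(s),\qquad
\beta_l=\alpha_l\Big(\sum_{i>l}v_{il}c_i(s)-c_l(s)\Big)\quad(l\ge1).
\]
These are integers, and $0\le\beta_l<\alpha_l$ for $l\ge1$. An expression with these properties is unique. By reducing the coefficients of $\omega_n,\dots,\omega_1$ in turn, one sees that it represents an element of $\langle\omega_0,\dots,\omega_n\rangle$ iff $\beta_0\ge0$. For $s\in I$ this is equivalent to $c_0(s)\ge0$, i.e.\ to $s\in S$.

For $s=s_1$ we have $\beta_0>0$, because $v_{n+1,0}$ was strictly increased. So $\lambda_{n+1}>0$. Put $\omega_{n+1}=\lambda_{n+1}/\alpha_{n+1}$ for a large prime $\alpha_{n+1}$. Theorem \ref{key} applies, and $S'\cap I=S\cap I$. The semigroup $S'$ contains the generators of $S$ and none of its gaps, so $S'=S$.
\end{proof}

\section{Line bundles and algebraicity}\label{sec-alg}

\begin{proof}[Proof of Theorem \ref{picard}]
Since $H^2_c(X,\zz)=H^3_c(X,\zz)=0$, we have $H^2(\bar X,\zz)\cong H^2(C,\zz)=\zz^k$. By \eqref{leray} and the exponential sequence, $\Pic(\bar X)$ is the kernel of $H^2(\bar X,\zz)\to H^2(\bar X,\sheaf)$. By (S2) the target is dual to $\Omega$, so it remains to compute the pairing.

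Let $X^\circ$ be the non-singular locus of $\bar X$. Its complement is finite, so $H^2_c(X^\circ,\mathcal F)\cong H^2(\bar X,\mathcal F)$ for every sheaf $\mathcal F$. In particular, integration over $X^\circ$ gives an isomorphism $H^2(\bar X,\omega_{\bar X})\cong\cc$.

Take the disc $\Delta_j=\theta_j(\{|\tau|\le\epsilon\}\times\{c\})$ for generic $c$, and a $2$-chain $\Delta_j'$ in $X$ with the same boundary. The cycle $\Sigma_j=\Delta_j-\Delta_j'$ lies in $X^\circ$ and meets $C$ only once, transversally, at a point of $C_j$. So its Poincar\'e dual in $H^2_c(X^\circ,\zz)=\zz^k$ is the $j$-th basis vector. Represent this class by a closed $2$-form with compact support. Its image in $H^2_c(X^\circ,\sheaf)$ is represented by the $(0,2)$-part of that form. Hence its pairing with $f\in\Omega$ is $\int_{\Sigma_j}f\,dx\wedge dy$.

The integrand vanishes on the holomorphic disc $\Delta_j$. On $X$ it equals $-d(F\,dx)$, where $F=\int_0^yf\,dy$. So the pairing is
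\[
\int_{\partial\Delta_j}F\,dx=-2\pi i\,p_j\cdot\big(\text{coefficient of $x^{-1}$ in}\ F(x,\phi_j+cx^{r_j})\big).
\]
Now $F(x,\phi_j+cx^{r_j})-F(x,\phi_j)=x^{r_j}\int_0^cf(x,\psi_j)\,d\xi$ has degree less than $-1$, because $f\in\Omega$. The pairing is therefore $-2\pi i\,\ell_j(f)$, and the kernel is $\Lambda$.
\end{proof}

The line bundle given by $a\in\Lambda$ pulls back to the class of $D_a$. So by (S4) and Lemma \ref{divisors},
\begin{equation}\label{ample}
a\in\Lambda\ \text{is ample}\iff a\in\scrP_0\ \text{and}\ \delta_a(g)>0\ \text{for all irreducible}\ g\in\cc[x,y].
\end{equation}
This involves infinitely many $a$ and infinitely many $g$. We first reduce to finitely many $g$ for a fixed $a$.

\begin{lemma}\label{test}
Let $a\in\scrP_0$.
\begin{enumerate}
\item For every integer $N\ge\sum_ja_jp_j(1-r_j)/(a^T\scrM a)$ there is a test polynomial for $a$, with this $N$, of degree less than $N\sum_ja_jp_j$.
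\item If $g$ is irreducible and $\delta_a(g)\le0$, then $g$ divides every test polynomial for $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the divisor of $dx\wedge dy$ on $\tilde X$, and $D=ND_a-L$. By \eqref{form} we have $(K,D_a)=-\sum_ja_j(p_j(1+r_j)+1)$. Riemann--Roch gives
\[
2\chi(\sheaf(D))=N^2a^T\scrM a-N\sum_ja_jp_j(1-r_j)+N\sum_ja_j>0 .
\]
Since $(K-D,L)<0$, we have $H^2(\sheaf(D))=0$. So $\sheaf(D)$ has a non-zero section. This is a polynomial with the required bounds, since the coefficients of $\tilde C_j$ and $E_0$ in $D$ are $N(\scrM a)_j-p_j$ and $N\sum a_jp_j-1$.

Suppose $g$ does not divide a test polynomial $f$. Lemma \ref{divisors}, applied to the vector $Na-b$, gives $N\delta_a(g)\ge\delta_b(g)\ge\deg g>0$.
\end{proof}

\begin{prop}\label{obstruction}
Assume $\bar X$ is not projective. Then
\begin{enumerate}
\item\label{o1} there is a set $\mathcal G$ of at most $\rho$ irreducible polynomials such that every $a\in\scrP_0$ satisfies $\delta_a(g)\le0$ for some $g\in\mathcal G$;
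\item\label{o2} $\bar X$ is not algebraic.
\end{enumerate}
\end{prop}

Assertion \eqref{o2} is a known type of statement (cf.\ \cite{Kle,Sch}); we include its short proof.

\begin{proof}
Let $W\subset\Pic(\tilde X)\otimes\rr$ be spanned by the $D_a$, $a\in\Lambda$, and the components of $Z$. Suppose $W$ contains an ample class. Since $W$ is a rational subspace, it contains one of the form $D_a-E$, with $a\in\Lambda$ and $E$ supported on $Z$. By (S1) $E$ is effective. So $D_a$ is positive on every irreducible curve not in $Z$, and $(D_a,D_a)=(D_a-E,D_a-E)+(E,D_a-E)>0$. By (S4) $\bar X$ is then projective, contrary to assumption.

So $W$ misses the ample cone. By (S5) and separation of convex sets, the closed cone of curves contains a class $\alpha\ne0$ orthogonal to $W$. Let $\alpha=\beta+\sum t_i\Gamma_i$ be its Zariski decomposition. We claim:
\begin{itemize}
\item[$(*)$] There is no $D\in W$ with $(D,D)>0$ and $(D,L)>0$ such that, for each $i$, either $(D,\Gamma_i)>0$, or $(D,\Gamma_i)=0$ and $\Gamma_i\in W$.
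\end{itemize}
Indeed, for such a $D$ the Hodge index theorem gives $(D,\beta)>0$ unless $\beta=0$. So $(D,\alpha)=0$ forces $\beta=0$ and $\Gamma_i\in W$ for all $i$. Then $\alpha\in W$ and $(\alpha,\alpha)=0$, which contradicts negative definiteness.

Each $\Gamma_i$ is a component of $Z$, or some $\tilde C_j$, or $V(g)$ for an irreducible $g$. Applying $(*)$ to $D_a$ shows that every $a\in\scrP_0$ has $\delta_a(g)\le0$ for one of these finitely many $g$. To prove \eqref{o1} we may assume $\scrP_0\ne\emptyset$. For each of these $g$ consider
\[
\Big\{a\in\Lambda\otimes\rr:\ \sum a_j=1,\ \ a_1,\dots,a_k>0,\ \ a^T\scrM a>0,\ \ \delta_a(g)>0\Big\}.
\]
These sets are open in a rational affine space of dimension $\rho-1$. They are convex by the Hodge index theorem, since $(D_a,L)>0$ on them. Their intersection has no rational point, so it is empty. By Helly's theorem at most $\rho$ of them already have empty intersection. This proves \eqref{o1}.

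Now suppose $\bar X$ is algebraic. Let $U$ be an affine neighborhood of $P$, with coordinate ring generated by $u_1,\dots,u_d$. By (S3) and Theorem \ref{main}, every curve in $\bar X\setminus U$ has a Cartier multiple, so its strict transform lies in $W$. Let $H$ be the least effective divisor with $\Div(u_i)+H\ge0$ for all $i$. It is supported on $\bar X\setminus U$, so $D=\pi^*H$ is defined and lies in $W$.

The divisors $\Div(u)+H$, for $u$ in the span of $1,u_1,\dots,u_d$, have no common component. So $D$ is nef. If an irreducible curve meets $U$, then one of these divisors meets it without containing it, so $D$ is positive on its strict transform. In particular $(D,L)>0$ and $(D,D)>0$. This contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
The first two conditions are equivalent by Proposition \ref{obstruction}. If $\bar X$ is projective, then by \eqref{ample} an ample class lies in every $\scrP_i$.

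Assume that $\bar X$ is not projective and $\scrP_\rho\ne\emptyset$, and take $\mathcal G$ from Proposition \ref{obstruction}. Let $a\in\scrP_{i-1}$ be the element chosen in round $i\le\rho$. Some $g\in\mathcal G$ has $\delta_a(g)\le0$. By the definition of $\scrP_{i-1}$, $g$ divides none of $f_1,\dots,f_{i-1}$. By Lemma \ref{test} it divides $f_i$. So each round finds a new element of $\mathcal G$, and every element of $\mathcal G$ divides $f_1\cdots f_\rho$. An element $a$ of $\scrP_\rho$ then has $\delta_a(g)>0$ for all $g\in\mathcal G$, a contradiction.

Finally, suppose $\scrM$ has no negative entry and $a\in\Lambda$ has positive entries. Since $\scrM$ is invertible, $\scrM a$ has positive entries. So $a\in\scrP_0$, and $1$ is a test polynomial for $a$. Making this choice in every round gives $\scrP_\rho=\scrP_0\ne\emptyset$. The converse is clear.
\end{proof}

\begin{example}[A family with countably many algebraic members]\label{family}
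For $t\in\cc^*$ let
\[
\psi_1=x^{2/5}+x^{-1}+\xi x^{-6/5},\qquad \psi_2=x-tx^{-1}+\xi x^{-2},\qquad\text{so that}\quad
\scrM=\begin{pmatrix}2&5\\5&-2\end{pmatrix}.
\]
The series $\psi_1$ alone defines the non-algebraic surface of \cite[Section 2]{Mon3}. Since $\det(-\scrM)=-29$, the pair defines a compactification $\bar X_t$. We claim that {\em $\bar X_t$ is algebraic iff $t$ is a rational number greater than $1$.}

Apply Lemma \ref{divisors} to the vector $(3,0)-b$ and $f=1$. It gives $3\delta_1(g)\geq\deg g>0$ for all irreducible $g$. It follows that $\Omega=\cc$. The periods are $\ell_1(1)=5$ and $\ell_2(1)=-t$. So $\Pic(\bar X_t)=0$ if $t\notin\qq$, and otherwise $\Lambda\otimes\qq$ is spanned by $a=(t,5)$. Since $\delta_a(y-x)=5t-5$, the condition is necessary by \eqref{ample}.

Conversely let $t>1$ be rational. Then $a^T\scrM a=2t^2+50t-50>0$. We have $\scrM(1,5)^T=(27,-5)^T$, while $(\delta_1,\delta_2)$ takes the value $(25,-5)$ on $(y-x)^5$. By Lemma \ref{divisors}, $\delta_1+5\delta_2$ is non-negative on all irreducible polynomials prime to $y-x$, and it vanishes on $y-x$. So $\delta_a=(t-1)\delta_1+(\delta_1+5\delta_2)$ is positive on all irreducible polynomials, and $\bar X_t$ is projective.

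For $t=1$ we have $(1,5)\in\scrP_0$. Thus $\bar X_1$ carries a line bundle of positive self-intersection and of positive degree on both curves at infinity, and yet it is not algebraic.
\end{example}

\end{document}
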